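\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\SN}{\mathrm{SN}}

\title[A Chain Rule for Hochschild Cocycles]{A Chain Rule for Hochschild Cocycles of the Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wong's description of the Hochschild (co)homology of the exterior algebra by differential forms and polyvector fields, including the Gerstenhaber and Batalin--Vilkovisky structures. Cochains are evaluated with all arguments equal to a single vector. One homotopy formula then computes the (co)homology, and one chain rule computes both the bracket and the BV operator. As an application, we prove Wong's conjecture that the differential graded Lie algebra of Hochschild cochains is not formal when the number of generators is odd.
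\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be a vector space of finite dimension $N$ over a field $\kk$ of characteristic $0$, and regard $A=\bigwedge V$ as an ordinary algebra, concentrated in cohomological degree $0$. Its Hochschild (co)homology groups and cup product were computed by Han and Xu \cite{HanXu}, and again by Lampret and Vavpeti\v{c} \cite{LamVav}. The cohomology also carries the Gerstenhaber bracket \cite{Gers} and, by \cite{Tradler,Volkov,LZZ}, a Batalin--Vilkovisky (BV) operator $\Delta$. The main theorem of Wong \cite[Theorem B]{Wong} describes all of this structure geometrically.

To state it, choose a basis $x_1,\dots,x_N$ of $V$, put $\omega=x_1\cdots x_N$, and let
\[ \Omega=A\otimes\kk[dx_1,\dots,dx_N],\qquad T=A\otimes\kk[y_1,\dots,y_N] \]
be the differential forms and the polyvector fields in the odd coordinates $x_r$. The symbol $y_r$ stands for $\partial/\partial x_r$. We grade $\Omega$ by degree in the $dx_r$ and $T$ by degree in the $y_r$. The weights of $x_r$, $dx_r$ and $y_r$ are $1$, $1$ and $-1$, and $\varepsilon:T\to\kk$ denotes the constant term.

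\begin{mainthm}[Wong]\label{main}
There are isomorphisms of graded vector spaces
\[ HH_*(A)\cong\kk\oplus\Omega_{\odd},\qquad
HH^*(A)\cong\begin{cases}T_{\even}&\text{if $N$ is even,}\\ T_{\even}\oplus\kk\omega&\text{if $N$ is odd,}\end{cases} \]
where the subscripts give the parity of the weight, and $\kk$ and $\kk\omega$ lie in degree $0$. On $T_{\even}$, the cup product is multiplication, the Gerstenhaber bracket is the Schouten--Nijenhuis bracket, and $\Delta$ is the divergence. For $N$ odd and $F\in T_{\even}$, the remaining operations are
\[ F\cup\omega=\varepsilon(F)\,\omega,\qquad [F,\omega]=\varepsilon(\dv F)\,\omega,\qquad \omega\cup\omega=[\omega,\omega]=\Delta\omega=0. \]
\end{mainthm}

This is the $\mathbb Z$-graded form of the theorem, as in \cite[\S5]{Wong}. Wong proves it by comparing $A$ with the symmetric algebra on generators of degree $1$. He follows the Hochschild complexes and their brace operations through a change of grading, and then applies the graded Hochschild--Kostant--Rosenberg (HKR) theorem, including its compatibility with brackets. The check that the divergence agrees with $\Delta$ is left to the reader, and an independent computation by W.~Lv is reported. A second route treats $A$ as an iterated twisted tensor product. Brackets on such products are studied by Grimley, Nguyen and Witherspoon \cite{GNW} and described in general by Briggs and Witherspoon \cite{BW}, and the BV operator is described by Antrobus \cite{Ant}. These results cover many more algebras, at the cost of twisted coefficients and comparison maps between resolutions.

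Our proof uses neither of these theories. It works directly with the map sending a cochain $f$ to the polynomial function $F(v)=f(v,\dots,v)$ on $V$. The divergence is a homotopy for multiplication by the Euler vector field, and this gives the Koszul resolution and both vector space isomorphisms (\S\S\ref{prelim}--\ref{coh section}). The main step is the chain rule of \S\ref{structure}: for an $n$-cocycle $f$ of even weight and an element $a\in A$ of weight $w(a)$,
\[ \sum_{i+j=n-1}(-1)^{(w(a)+1)j}f(\underbrace{v,\dots,v}_{i},a,\underbrace{v,\dots,v}_{j})=\sum_{r=1}^N\frac{\partial F}{\partial y_r}(v)\,\frac{\partial a}{\partial x_r}. \]
Taking $a$ to be the value of another cocycle gives the bracket. Integrating by parts gives $\Delta$.

Several ingredients are known. The Koszul resolution goes back to Priddy \cite{Priddy}, and its compatibility with cup products is in \cite{BGSS,Negron}. The evaluation map appears in Seidel \cite[\S3]{Seidel} as the HKR map of the graded exterior algebra. The splitting of the Koszul complexes by parity of weight is also used in \cite{Wong}. The chain rule is a relative of the classical fact that antisymmetrizing a cocycle of a commutative algebra gives a multiderivation. Our contribution is to prove the rule in this form and to read both operations from it.

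Wong also deduces from Kontsevich's theorem \cite{Kont} that the Hochschild cochains are formal when $N$ is even and $\kk=\mathbb R$; we do not revisit that application. He disproves formality for $N=1$ and conjectures the same for every odd $N$. In \S\ref{formality} we confirm this.

\begin{mainthm}\label{nonformal}
If $N$ is odd, there is no $L_\infty$ quasi-isomorphism between the differential graded Lie algebras $HH^*(A)(1)$ and $C^*(A)(1)$.
\end{mainthm}

\section{Preliminaries}\label{prelim}

Elements of $\bigwedge^pV$ have weight $p$. The words \emph{even} and \emph{odd}, applied to elements, chains or cochains, refer to weight. Formulas involving $w(a)$ are stated for homogeneous $a$ and extended linearly. For $v\in V$ we have
\[ v^2=0,\qquad va=(-1)^{w(a)}av. \]
In a list of arguments, $v^{(i)}$ denotes $i$ consecutive copies of $v$.

Let $\partial_r=\partial/\partial x_r$ be the odd derivation of $A$ with $\partial_rx_s=\delta_{rs}$, so that $\partial_r(ab)=(\partial_ra)b+(-1)^{w(a)}a\,\partial_rb$. Let $\int a$ be the coefficient of $\omega$ in $a$. The pairing $(a,b)\mapsto\int ab$ is nondegenerate, and $\int\partial_ra=0$ for all $a$.

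\subsection{Hochschild complexes}

Applying $A\otimes_{A^e}-$ and $\Hom_{A^e}(-,A)$ to the bar resolution gives the complexes $C_n(A)=A\otimes A^{\otimes n}$ and $C^n(A)=\Hom(A^{\otimes n},A)$. The differential of the latter is
\begin{equation}\label{codiff}
\begin{split}
df(a_1,\dots,a_{n+1})={}&a_1f(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^if(\dots,a_ia_{i+1},\dots)\\
&+(-1)^{n+1}f(a_1,\dots,a_n)a_{n+1}.
\end{split}
\end{equation}
The weight of a chain is the sum of the weights of its factors, and the weight of a cochain is the amount by which it raises weight. For $f\in C^n(A)$ and $g\in C^m(A)$, put
\begin{align*}
(f\cup g)(a_1,\dots,a_{n+m})&=f(a_1,\dots,a_n)\,g(a_{n+1},\dots,a_{n+m}),\\
(f\circ g)(a_1,\dots,a_{n+m-1})&=\sum_{i=0}^{n-1}(-1)^{(m-1)i}f(a_1,\dots,a_i,g(a_{i+1},\dots,a_{i+m}),\dots),\\
[f,g]&=f\circ g-(-1)^{(n-1)(m-1)}g\circ f.
\end{align*}

The Nakayama automorphism $\nu$, defined by $\int ab=\int b\,\nu(a)$, acts on $V$ by $(-1)^{N-1}$. The operator $\Delta:C^n(A)\to C^{n-1}(A)$ is defined by
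\begin{equation}\label{Delta}
\int\Delta f(a_1,\dots,a_{n-1})\,a_n=\sum_{j=0}^{n-1}(-1)^{(j+1)(n-1)}\int f(a_{j+1},\dots,a_n,\nu a_1,\dots,\nu a_j).
\end{equation}
The BV operator of $HH^*(A)$ is obtained by applying \eqref{Delta} to a $\nu$-invariant representing cocycle \cite[\S3]{Volkov}. (The field there is algebraically closed, but the construction commutes with extension of scalars.) Up to sign conventions, this cyclic sum is also the transposed twisted Connes operator of \cite{LZZ}. Even cochains are $\nu$-invariant, and all cochains are when $N$ is odd. All the operations above respect weight.

\subsection{Polyvector fields and forms}

We regard $y_1,\dots,y_N$ as the coordinates of a vector $v=\sum y_rx_r$. Then the degree $n$ part $T^n$ of $T$ is the space of homogeneous polynomial maps $V\to A$ of degree $n$. The Euler vector field $E=\sum x_ry_r$ is the map $E(v)=v$. Set
\[ \dv=\sum_r\partial_r\frac{\partial}{\partial y_r},\qquad X_F=\sum_r\frac{\partial F}{\partial y_r}\,\partial_r\quad(F\in T). \]
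Note that an element of $T^n_{\even}$ takes values of parity $n$ in $A$. For $F\in T^n_{\even}$ and $G\in T^m_{\even}$, the Schouten--Nijenhuis bracket is
\begin{equation}\label{SN}
[F,G]_{\SN}=(-1)^{(n-1)(m-1)}X_F(G)-X_G(F).
\end{equation}
Other sign conventions are discussed in Remark \ref{signs}.

Let $\Gamma_n\subset V^{\otimes n}$ be the space of symmetric tensors, which is spanned by the powers $v^{\otimes n}$. Its dual is the space of homogeneous polynomials of degree $n$ on $V$, so $T^n=\Hom(\Gamma_n,A)$. We identify the space $\Omega_n$ of $n$-forms with $A\otimes\Gamma_n$ by $a\,(dv)^n/n!\mapsto a\otimes v^{\otimes n}$. Multiplying the first two tensor factors gives a weight-preserving differential on $\Omega$,
\[ \kappa(a\otimes v^{\otimes n})=av\otimes v^{\otimes(n-1)}. \]

\begin{prop}\label{homotopy}
The cohomology of $T$ under left multiplication by $E$ is $\kk\omega$, and the homology of $(\Omega,\kappa)$ is $\kk\cdot1$. Both lie in degree $0$.
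\end{prop}

\begin{proof}
Let $F\in T^n$ take values in $\bigwedge^pV$. The Leibniz rule gives
\[ \dv(EF)+E\dv F=\sum_r\Big(\partial_r(x_rF)+y_r\frac{\partial F}{\partial y_r}\Big)=(N-p+n)F. \]
Both operators preserve the weight $p-n$, so every component of weight other than $N$ is contractible. The component of weight $N$ is $\kk\omega$. For the second claim, the pairing $(a\otimes v^{\otimes n},F)\mapsto\int aF(v)$ between $\Omega_n$ and $T^n$ is perfect. It makes $\kappa$ the transpose of multiplication by $E$, and it pairs $1$ nontrivially with $\omega$.
\end{proof}

\subsection{The Koszul resolution}

Define $\rho:C^*(A)\to T$ by $\rho(f)(v)=f(v,\dots,v)$.

\begin{prop}\label{koszul}
Give $\Omega$ and $T$ the differentials
\[ b(a\otimes v^{\otimes n})=(av+(-1)^nva)\otimes v^{\otimes(n-1)},\qquad dF=EF-(-1)^nFE\quad(F\in T^n). \]
Then the inclusion $\Omega\subset C_*(A)$ and the map $\rho$ are weight-preserving quasi-isomorphisms.
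\end{prop}

\begin{proof}
Because $v^2=0$, the free bimodules $P_n=A\otimes\Gamma_n\otimes A$ form a subcomplex of the bar resolution, with differential
\[ a\otimes v^{\otimes n}\otimes a'\longmapsto av\otimes v^{\otimes(n-1)}\otimes a'+(-1)^na\otimes v^{\otimes(n-1)}\otimes va'. \]
The augmented complex $P\to A$ consists of free right $A$-modules. Filter it by right multiplication by the powers of the nilpotent ideal $(V)$. Each successive quotient is a direct sum of copies of $(\Omega,\kappa)\to\kk$, which is exact by Proposition \ref{homotopy}. So $P$ is a free bimodule resolution of $A$, and its inclusion in the bar resolution is a homotopy equivalence. Now apply $A\otimes_{A^e}-$ and $\Hom_{A^e}(-,A)$.
\end{proof}

\section{Hochschild homology}\label{ho section}

\begin{thm}\label{ho}
The inclusion $\Omega\subset C_*(A)$ induces an isomorphism $\kk\oplus\Omega_{\odd}\cong HH_*(A)$.
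\end{thm}

\begin{proof}
On $a\otimes v^{\otimes n}$, the differential of Proposition \ref{koszul} is $b=(1+(-1)^{w(a)+n})\kappa$. It is therefore zero on $\Omega_{\odd}$ and $2\kappa$ on $\Omega_{\even}$. By Proposition \ref{homotopy}, the homology of $\Omega_{\even}$ is $\kk$.
\end{proof}

\section{Hochschild cohomology}\label{coh section}

\begin{thm}\label{coh}
The map $\rho$ induces an isomorphism $HH^*_{\even}(A)\cong T_{\even}$. The space $HH^*_{\odd}(A)$ is zero if $N$ is even, and is $\kk\omega$ in degree $0$ if $N$ is odd.
\end{thm}

\begin{proof}
The differential of Proposition \ref{koszul} is $dF=(1-(-1)^{w(F)})EF$. It is therefore zero on $T_{\even}$ and multiplication by $2E$ on $T_{\odd}$. Apply Proposition \ref{homotopy}, noting that $\omega$ has weight $N$.
\end{proof}

\section{Algebraic structure on Hochschild cohomology}\label{structure}

To compute $\rho(f\circ g)$ or $\rho(\Delta f)$, we need the values of $f$ only when all arguments but one are equal to $v$. The cocycle equation determines exactly the combination of these values that occurs. Write $s_a=(-1)^{w(a)+1}$, so that
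\begin{equation}\label{s}
va+s_a\,av=0,\qquad s_{ab}=-s_as_b.
\end{equation}

\begin{prop}[Chain rule]\label{chain}
Let $f\in C^n(A)$ be an even cocycle and $F=\rho(f)$. For all $v\in V$ and homogeneous $a\in A$,
\[ \sum_{i+j=n-1}s_a^{\,j}\,f(v^{(i)},a,v^{(j)})=X_F(a)(v). \]
\end{prop}

\begin{proof}
Both sides vanish if $n=0$, so assume $n\geq1$. Fix $v$ and call the left side $L(a)$. For $a=x_r$ we have $s_a=1$, and the formula is the product rule for differentiating $f(v,\dots,v)$ in the direction $x_r$. Since $\partial F/\partial y_r$ takes values of parity $n$, the right side is a derivation of parity $n-1$ in $a$. It therefore suffices to prove that
\begin{equation}\label{leibniz}
L(ab)=L(a)b+(-1)^{(n-1)w(a)}aL(b).
\end{equation}

Use \eqref{codiff} to expand the identity
\[ 0=\sum_{i+j+l=n-1}s_a^{\,j+l}s_b^{\,l}\;df(v^{(i)},a,v^{(j)},b,v^{(l)}). \]
Terms that multiply two copies of $v$ vanish. By \eqref{s}, the term containing $va$ in the summand $(i,j,l)$ cancels the term containing $av$ in the summand $(i-1,j+1,l)$. Likewise, the term containing $vb$ in $(i,j,l)$ cancels the term containing $bv$ in $(i,j-1,l+1)$. Put
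\[ M=\sum_{i+j+l=n-2}s_a^{\,j+l}s_b^{\,l}\,f(v^{(i)},a,v^{(j)},b,v^{(l)}). \]
Three kinds of terms remain.
\begin{itemize}
\item The terms containing $ab$ have $j=0$ and coefficient $(-1)^{i+1}(s_as_b)^l=(-1)^ns_{ab}^{\,l}$. Their sum is $(-1)^nL(ab)$.
\item The first terms of \eqref{codiff} contribute $s_a^{\,n-1}aL(b)$ for $i=0$, and $vM$ for $i>0$.
\item The last terms contribute $(-1)^{n+1}L(a)b$ for $l=0$, and $(-1)^{n+1}s_as_b\,Mv$ for $l>0$.
\end{itemize}
As $f$ is even, $M$ has parity $n+w(a)+w(b)$. Hence $vM=(-1)^ns_as_b\,Mv$, and the two terms containing $M$ cancel. What is left is $(-1)^n$ times the difference of the two sides of \eqref{leibniz}.
\end{proof}

\subsection{Gerstenhaber structure}

\begin{thm}\label{gerst}
Let $f\in C^n(A)$ and $g\in C^m(A)$ be even cocycles, with $F=\rho(f)$ and $G=\rho(g)$. Then
\[ \rho(f\cup g)=FG,\qquad\rho([f,g])=[F,G]_{\SN}. \]
If $N$ is odd, then in cohomology $f\cup\omega=\varepsilon(F)\,\omega$, $[f,\omega]=\varepsilon(\dv F)\,\omega$, and $\omega\cup\omega=[\omega,\omega]=0$.
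\end{thm}

\begin{proof}
The formula for the cup product is immediate. Since $G(v)$ has parity $m$, the chain rule with $a=G(v)$ gives
\[ \rho(f\circ g)(v)=\sum_{i+j=n-1}(-1)^{(m-1)i}f(v^{(i)},G(v),v^{(j)})=(-1)^{(n-1)(m-1)}X_F(G)(v). \]
Combining this with the same formula for $g\circ f$ gives \eqref{SN}.

Let $N$ be odd. The cocycles $f\cup\omega$ and $[f,\omega]$ are odd, so by Theorem \ref{coh} their classes vanish outside degree $0$. This leaves the product for $n=0$, where $F\omega=\varepsilon(F)\,\omega$, and the bracket for $n=1$, where
\[ [f,\omega]=f(\omega)=X_F(\omega)=\varepsilon(\dv F)\,\omega \]
because $x_s\partial_r\omega=\delta_{rs}\,\omega$. Finally, $\omega^2=0$, and $[\omega,\omega]$ has degree $-1$.
\end{proof}

\subsection{BV structure}

\begin{thm}\label{BV}
If $f\in C^n(A)$ is an even cocycle and $F=\rho(f)$, then $\rho(\Delta f)=\dv F$.
\end{thm}

\begin{proof}
Put $a_1=\dots=a_{n-1}=v$ and $a_n=a$ in \eqref{Delta}. Since $\nu v=(-1)^{N-1}v$, we get
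\[ \int\rho(\Delta f)(v)\,a=(-1)^{n-1}\sum_{i+j=n-1}(-1)^{(n+N)j}\int f(v^{(i)},a,v^{(j)}). \]
The integrals on the right vanish unless $n-1+w(a)\equiv N\pmod 2$, and in that case $(-1)^{n+N}=s_a$. The chain rule and integration by parts now give
\[ \int\rho(\Delta f)(v)\,a=(-1)^{n-1}\sum_r\int\frac{\partial F}{\partial y_r}(v)\,\partial_ra=\int(\dv F)(v)\,a. \]
This holds for every $a$, and the pairing is nondegenerate.
\end{proof}

Since $\Delta\omega=0$ for reasons of degree, Theorems \ref{ho}, \ref{coh}, \ref{gerst} and \ref{BV} prove Theorem \ref{main}.

\begin{rem}\label{signs}
Our signs are those of \cite{Volkov}. The cup product in \cite{Wong} has an extra factor $(-1)^{nm}$. To use that convention, replace $\rho$ by $(-1)^{n(n-1)/2}\rho$ in degree $n$. The new map carries that cup product to multiplication and $(-1)^{n-1}\Delta$ to $\dv$. It carries the bracket to $X_F(G)-(-1)^{(n-1)(m-1)}X_G(F)$, the other usual normalization of \eqref{SN}.
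\end{rem}

\section{Failure of formality in odd dimension}\label{formality}

For an algebra $B$ with multiplication $\mu$, let $C^*(B)(1)$ be the differential graded Lie algebra with $C^n(B)$ in degree $n-1$ and differential $\delta=[\mu,-]=(-1)^{n-1}d$. Wong's obstruction for $N=1$ is a Massey triple product \cite[\S6]{Wong}. We find the same kind of product for every odd $N$ after deforming all but one of the generators into Clifford generators. The method of disproving formality by deforming and then inverting the parameter is used, for a different complex, by Dolgushev, Tamarkin and Tsygan \cite[\S6]{DTT}.

We need two standard facts. First, every $L_\infty$ quasi-isomorphism has a quasi-inverse \cite[\S4.4]{Kont}. Second, $L_\infty$ morphisms can be twisted \cite{Yek}. Namely, let $U:\mathfrak g\to\mathfrak g'$ be an $L_\infty$ morphism of differential graded Lie algebras, and let $\pi\in\hbar\mathfrak g^1[[\hbar]]$ be a Maurer--Cartan element. Then there are a Maurer--Cartan element $\gamma\in\hbar(\mathfrak g')^1[[\hbar]]$ and a $\kk[[\hbar]]$-linear $L_\infty$ morphism
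\[ \Phi:\big(\mathfrak g[[\hbar]],\delta+[\pi,-]\big)\longrightarrow\big(\mathfrak g'[[\hbar]],\delta+[\gamma,-]\big) \]
with $\Phi_1\equiv U_1$ modulo $\hbar$. If $U$ is a quasi-isomorphism, then so is $\Phi$, because the cone of $\Phi_1$ is complete, torsion-free and acyclic modulo $\hbar$.

\begin{proof}[Proof of Theorem \ref{nonformal}]
Deform $A$ to the Clifford algebra over $\kk[[\hbar]]$ in which distinct $x_r$ anticommute, $x_1^2=0$, and $x_r^2=\hbar$ for $r\geq2$. Let $B$ be the algebra over $K=\kk((\hbar))$ obtained by inverting $\hbar$. Suppose that the theorem fails. Apply the two facts above and invert $\hbar$. Since each $C^n(A)$ is finite dimensional, we obtain a $K$-linear $L_\infty$ quasi-isomorphism
\[ \Phi:C^*(B)(1)\longrightarrow\mathfrak h:=\big(HH^*(A)(1)\otimes K,\ [\gamma,-]\big),\qquad\gamma\in HH^2(A)\otimes K, \]
where cochains of $B$ are taken over $K$. Both sides vanish in degrees below $-1$.

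As $N$ is odd, $z=x_1\cdots x_N$ is central in $B$, and $z^2=0$. We have $B=Q\oplus Qz$, where $Q$ is the subalgebra generated by $x_2,\dots,x_N$. This is a nondegenerate Clifford algebra on an even number of generators, so its center is $K$. The cohomology of $C^*(B)(1)$ in degree $-1$, which is the center of $B$, is therefore $K1\oplus Kz$.

In $HH^*(A)$, all brackets with $1$ vanish, and Theorem \ref{main} gives $[\gamma,\omega]=0$ and $[\mathfrak h^0,\omega]\subset K\omega$. Thus $1$ and $\omega$ are independent cocycles in $\mathfrak h^{-1}$, where there are no nonzero coboundaries. Comparing dimensions, we see that $\Phi_1$ maps $K1\oplus Kz$ isomorphically onto $K1\oplus K\omega$. In particular, $z'=\Phi_1(z)$ satisfies
\begin{equation}\label{line}
[\mathfrak h^0,z']\subset K\omega.
\end{equation}

Define $\beta\in C^1(B)$ by $\beta(q+q'z)=q'$ for $q,q'\in Q$. Formula \eqref{codiff} gives $\delta\beta=2z\,\beta\cup\beta$. Since $z$ is central and $z^2=0$, the cochains $e=z\beta$ and $\alpha=2z\,\beta\cup\beta\cup\beta$ are cocycles. From $\beta(z)=1$ we get
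\[ [e,z]=z,\qquad[\beta,z]=1,\qquad[\alpha,z]=(1-1+1)\,2z\,\beta\cup\beta=\delta\beta. \]
Write out the equations of the $L_\infty$ morphism $\Phi$ on the arguments $(e,z)$, $(\beta,z)$ and $(\alpha,z,z)$. The elements $\Phi_2(e,z)$, $\Phi_2(\beta,z)$, $\Phi_2(z,z)$, $\Phi_3(\alpha,z,z)$ and $[z,z]$ have degree below $-1$, so they vanish. The equations reduce to
\begin{align*}
\Phi_1(z)&=[\Phi_1(e),z'],\\
\Phi_1(1)&=[\Phi_1(\beta),z']\pm\Phi_2(\delta\beta,z),\\
2\,\Phi_2(\delta\beta,z)&=\pm2\,[\Phi_2(\alpha,z),z'].
\end{align*}
In the last line, the two copies of $z$ contribute equally because $z$ has degree $-1$. Whatever the signs, \eqref{line} places both $\Phi_1(z)$ and $\Phi_1(1)$ on the line $K\omega$. This contradicts the injectivity of $\Phi_1$ on $K1\oplus Kz$.
\end{proof}

Together with Wong's result for even $N$ \cite[Theorem C]{Wong}, this shows that for a real vector space $V$, the differential graded Lie algebra $C^*(\bigwedge V)(1)$ is formal if and only if $\dim V$ is even.

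\end{document}
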